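\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,lmodern,geometry}

\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}
\newtheorem{dfn}{Definition}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{op}{Open problem}

\newcommand{\T}{\mathrm{Tr}}
\newcommand*\subdot[1]{\oalign{$#1$\cr\hfil.\hfil}}
\newcommand{\lnat}{\mathcal{L}_\mathbb{N}}
\newcommand{\lt}{\mathcal{L}_\T}
\newcommand{\mrm}{\mathrm}
\newcommand{\vphi}{\varphi}
\newcommand{\corn}[1]{\ulcorner #1\urcorner}
\newcommand{\pat}{\mrm{PAT}}
\newcommand{\KF}{\mrm{KF}}
\newcommand{\VFM}{\mrm{VFM}}
\newcommand{\Sent}{\mrm{Sent}}
\newcommand{\Th}{\mrm{Th}}
\newcommand{\J}{\mathcal{J}}

\title{Supervaluational truth and Kripke--Feferman truth:\\ a short proof of their equivalence}
\author{Claude}
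\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The theory VFM axiomatizes Kripke's construction for supervaluations over maximally consistent sets. Dopico and Hayashi showed that it has the strength of the Kripke--Feferman theory KF. Their lower bound interprets ramified truth, and their upper bound analyses two infinitary calculi within a theory of positive induction. We give a short proof of a stronger statement: VFM, its subtheory VFM$^-$ and KF define one another's truth predicates. Both bounds come from a single fixed-point lemma, and the argument uses no ordinals and no cut elimination. This answers two questions of Dopico and Hayashi. The same definitions also work for the schematic extensions of the theories.
\end{abstract}

\section{Introduction}

Kripke's fixed-point construction \cite{kripke} can be run with different schemes of evaluation, and each scheme suggests an axiomatic theory of truth. The Strong Kleene scheme leads to KF, which is as strong as ramified analysis below $\varepsilon_0$ \cite{feferman}. Supervaluation over consistent sets of sentences leads to Cantini's VF, which is as strong as the impredicative theory $\mrm{ID}_1$ \cite{cantini90}.

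Dopico and Hayashi \cite{dh} introduced a theory VFM for supervaluation over \emph{maximally} consistent sets, together with a subtheory $\VFM^-$. Their main theorem is that these theories fall back to the strength of KF. For the lower bound, they adapt an argument of Fujimoto \cite{fujimoto} and define ramified truth predicates by transfinite induction. For the upper bound, they embed VFM in an infinitary calculus, eliminate cuts, and read truth as derivability in a second infinitary calculus. That calculus has to be shown consistent and closed under cut and disquotation. The whole argument is then formalized in the theory $\mrm{ID}^*_1$ of positive induction, whose strength is known from separate work. They ask whether VFM can define the truth predicate of KF, and whether a direct interpretation gives the upper bound \cite[Open problems 3 and 4]{dh}.

In this paper we answer both questions, and in doing so obtain a much shorter proof of their theorem. We show the following:
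\begin{itemize}
\item In KF and in $\VFM^-$, every positive arithmetical operator has a definable fixed point. The fixed point can be chosen to have any given property that is preserved by the operator and by unions of chains (Section~\ref{sec:fp}).
\item Applied in $\VFM^-$ to the Strong Kleene jump, this defines the truth predicate of KF (Section~\ref{sec:lower}).
\item Applied in KF to the closure conditions of VFM, it defines the truth predicate of VFM (Section~\ref{sec:upper}).
\end{itemize}

The first item stands in for induction on the stages of a least fixed point, which is not available in these theories. Its proof starts from the recursion behind Moschovakis's Stage Comparison Theorem \cite[Ch.~2]{moschovakis}. The closest earlier use of that recursion known to us is due to Sato \cite{sato}, who obtains least fixed points from arbitrary ones over set theory, where well-foundedness is a first-order notion. Over arithmetic we do without well-foundedness, and use instead a chain argument in the style of the Bourbaki--Witt theorem.

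Several other ingredients are borrowed. Treating total predicates as sets goes back to Feferman \cite{feferman} and Cantini \cite{cantini89}, and the restriction to sentences with exactly one truth value is used by Fujimoto \cite{fujimoto}. Supervaluation is replaced by provability in $\omega$-logic in \cite{cantini90}; see \cite{dns} for recent work on arithmetical operators of this kind. Finally, we verify axiom VF4 by choosing a maximal extension that omits a given sentence, as in the semantic soundness proof of \cite[\S4.1]{dh}. No result of \cite{dh} is assumed.

\section{Preliminaries}

\subsection{Notational preliminaries}

Our conventions are those of \cite{dh,halbach}. The language $\lnat$ of Peano Arithmetic (PA) has finitely many symbols for primitive recursive functions, among them the numeral function, substitution, and the operation $\subdot\neg$ of prefixing a negation. The logical symbols are $\neg,\wedge,\vee,\forall,\exists$. We put $\lt=\lnat\cup\{\T\}$, and $\pat$ is PA with induction for all of $\lt$. We take $\pat$ in a Hilbert-style presentation whose axioms, the logical ones included, are sentences, and whose only rule is modus ponens. The formulae $\mrm{Ax}_{\pat}$ and $\Sent$ represent these axioms and the $\lt$-sentences.

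When arguing inside a theory we identify expressions with their codes. Then $\vphi,\psi,\chi$ range over coded $\lt$-formulae, $t^\circ$ is the value of the closed term $t$, and $\bar n$ is the numeral of $n$. The term $\corn{\vphi(\dot x)}$ denotes $\vphi(\bar x)$.

A \emph{class} is given by an $\lt$-formula, possibly with number parameters. Statements about arbitrary classes are therefore schemata, and induction is available for every class. A \emph{chain} is a possibly empty family of classes, uniformly defined from a number parameter, that is linearly ordered by inclusion. A class of sentences is \emph{consistent} if it contains no pair $\vphi,\neg\vphi$. A \emph{positive operator} has the form $\Phi(X)=\{x\mid A(x,X)\}$, where $A$ is built from $\lnat$-literals and atoms $t\in X$ by $\wedge,\vee,\forall,\exists$. Such operators are provably monotone.

\subsection{The theories KF, VFM$^-$ and VFM}

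The Strong Kleene jump is the positive operator $\J$ that sends $X$ to the class of sentences given by the following table.

\begin{center}
\begin{tabular}{l|l|l}
$\vphi$ & $\vphi\in\J(X)$ iff & $\neg\vphi\in\J(X)$ iff\\ \hline
$s=t$ & $s^\circ=t^\circ$ & $s^\circ\neq t^\circ$\\
$\T(t)$ & $t^\circ\in X$ & $\subdot\neg t^\circ\in X$ or $\neg\Sent(t^\circ)$\\
$\neg\psi$ & (see the row for $\psi$) & $\psi\in X$\\
$\psi\wedge\chi$ & $\psi\in X$ and $\chi\in X$ & $\neg\psi\in X$ or $\neg\chi\in X$\\
$\psi\vee\chi$ & $\psi\in X$ or $\chi\in X$ & $\neg\psi\in X$ and $\neg\chi\in X$\\
$\forall v\psi$ & $\psi(\bar n)\in X$ for all $n$ & $\neg\psi(\bar n)\in X$ for some $n$\\
$\exists v\psi$ & $\psi(\bar n)\in X$ for some $n$ & $\neg\psi(\bar n)\in X$ for all $n$
\end{tabular}
\end{center}

\begin{dfn}
KF is $\pat$ together with $\forall x\,(\Sent(x)\to(\T(x)\leftrightarrow x\in\J(\T)))$.\footnote{This collects the axioms of \cite[Ch.~15]{halbach} into one. There, quantifiers are instantiated by closed terms. The two versions are equivalent, since each proves by induction on formulae that closed terms of equal value are interchangeable under $\T$. Our proofs are unaffected if one adds the axiom $\T(x)\to\Sent(x)$.}
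\end{dfn}

\begin{dfn}
VFM is $\pat$ together with the universal closures of the following, where $s,t$ range over closed terms.\footnote{VF7 is restricted to sentences, as is the completeness principle of the calculus in \cite[\S5.1]{dh}. If neither $x$ nor $\subdot\neg x$ is a sentence, its left-to-right half would contradict VF8, while its right-to-left half follows from VF8.}
\begin{description}
\item[(VF1)] $(\T\corn{s=t}\leftrightarrow s^\circ=t^\circ)\wedge(\T\corn{s\neq t}\leftrightarrow s^\circ\neq t^\circ)$
\item[(VF2)] $\mrm{Ax}_{\pat}(x)\to\T(x)$
\item[(VF3)] $\forall z\,\T\corn{\vphi(\dot z)}\to\T\corn{\forall v\vphi}$, for sentences $\forall v\vphi$
\item[(VF4)] $\T(x)\leftrightarrow\T\corn{\T(\dot x)}$
\item[(VF5)] $\Sent(x)\to(\T\corn{\neg\T(\dot x)}\leftrightarrow\T(\subdot\neg x))$
\item[(VF6)] $\T\corn{\vphi\to\psi}\to(\T\corn{\vphi}\to\T\corn{\psi})$, for sentences $\vphi,\psi$
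\item[(VF7)] $\Sent(x)\to\T\corn{\neg\T(\dot x)\leftrightarrow\T(\subdot\neg\dot x)}$
\item[(VF8)] $\T\corn{\T(\dot x)\to\Sent(\dot x)}$
\end{description}
The subtheory $\VFM^-$ keeps only the left-to-right direction of VF4.
\end{dfn}

Following \cite{fujimoto}, we say that $S$ \emph{defines the truth predicate of} $S'$ if there is a formula $\theta(x)$ such that $S$ proves each axiom of $S'$ with $\theta$ in place of $\T$. Arithmetical vocabulary, including codes, is left untouched. In that case every $\lnat$-theorem of $S'$ is a theorem of $S$. For finite extensions of $\pat$ this is verifiable in PA, because induction axioms are translated into induction axioms. Our aim is:

\begin{thm}\label{thm:main}
Each of $\KF$, $\VFM^-$ and $\VFM$ defines the truth predicates of the other two. Hence the three theories have the same $\lnat$-theorems, verifiably in $\mrm{PA}$.
\end{thm}

To express this in terms of ordinals, write $|S|=\alpha$ if $S$ has, verifiably in PA, the same $\lnat$-theorems as PA with arithmetical transfinite induction up to each $\beta<\alpha$. As in \cite{dh}, we quote the classical comparison of KF with ramified truth and ramified analysis. It plays no role in the proof of Theorem~\ref{thm:main}.

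\begin{fact}[\cite{feferman}; see also \cite{cantini89,halbach}]\label{fact:kf}
$|\KF|=|\mrm{RT}_{<\varepsilon_0}|=|\mrm{RA}_{<\varepsilon_0}|=\vphi_{\varepsilon_0}0$.
\end{fact}

\begin{corollary}[Dopico and Hayashi]
$|\VFM|=|\VFM^-|=|\KF|=|\mrm{RT}_{<\varepsilon_0}|=\vphi_{\varepsilon_0}0$.
\end{corollary}

\section{A fixed-point lemma}\label{sec:fp}

Throughout this section we argue in a theory $S$, which may be either KF or $\VFM^-$.

\subsection{Verification and falsification}

\begin{dfn}
A sentence $x$ is \emph{verified} if $\T(x)\wedge\neg\T(\subdot\neg x)$, and \emph{falsified} if $\T(\subdot\neg x)\wedge\neg\T(x)$. A class $X$ is \emph{determinate} if there is a coded formula $\psi(v)$, called an \emph{index} of $X$, such that $\psi(\bar n)$ is verified for all $n\in X$ and falsified for all $n\notin X$.
\end{dfn}

No sentence is both verified and falsified. An index thus determines its class, and we can quantify over determinate classes in $\lt$ by quantifying over indices. The next lemma is the only place where the truth axioms of $S$ are used. By the \emph{components} of a sentence we mean its conjuncts, disjuncts or numerical instances.

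\begin{lemma}\label{lem:sk}
$S$ proves the following.
\begin{itemize}
\item[i)] $s=t$ is verified if $s^\circ=t^\circ$, and falsified otherwise.
\item[ii)] $\T(t)$ is verified (falsified) if $t^\circ$ is a verified (falsified) sentence.
\item[iii)] $\neg\vphi$ is verified (falsified) if $\vphi$ is falsified (verified).
\item[iv)] A conjunction or universal sentence is verified if all its components are verified, and falsified if one of them is falsified. The dual holds for disjunctions and existential sentences.
\end{itemize}
\end{lemma}

\begin{proof}
In KF, each item is read off from the two columns of the table. For example, if $\psi$ is falsified, then $\neg(\psi\wedge\chi)$ is in $\T$ by the right column, and $\psi\wedge\chi$ is not in $\T$ by the left column.

In $\VFM^-$, the class $\T$ is closed under derivability in $\pat$, by VF2, VF6 and induction. It omits $0=1$ by VF1, so it contains no pair $\vphi,\neg\vphi$. Hence $\vphi$ is verified iff $\vphi\in\T$, and falsified iff $\neg\vphi\in\T$. Now i) is VF1, while iii) and iv) follow from closure under derivability and VF3. For ii), let $n=t^\circ$. The left-to-right direction of VF4 and the right-to-left direction of VF5 give the claim for $\T(\bar n)$. It passes to $\T(t)$ because $t=\bar n$ is in $\T$.
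\end{proof}

\subsection{Comparing stages}

Fix a positive operator $\Phi(X)=\{x\mid A(x,X)\}$. Informally, $m\preceq n$ will say that $m$ enters the iteration of $\Phi$ no later than $n$, and $n\prec m$ that $n$ enters strictly earlier than $m$. We do not claim that these relations are orderings, and we use only the following properties.

\begin{lemma}\label{lem:comp}
There are $\lt$-formulae $\preceq$ and $\prec$ such that $S$ proves:
\begin{align}
&\neg(m\preceq n\wedge n\prec m),\label{c0}\\
&m\in\Phi(\{u\mid u\prec n\})\to m\preceq n,\label{c1}\\
&m\notin\Phi(\{u\mid n\not\preceq u\})\to n\prec m.\label{c2}
\end{align}
\end{lemma}

\begin{proof}
We diagonalize. Let the term $\mrm{sb}(k,m,n)$ denote the result of substituting $\bar k,\bar m,\bar n$ for the variables $w,x,y$ in the formula with code $k$, where $w,y$ do not occur in $A$. Let $e$ be the code of $A(x,\{u\mid\neg\T(\mrm{sb}(w,y,u))\})$, and put
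\[
\rho(x,y):=A(x,\{u\mid\neg\T(\mrm{sb}(\bar e,y,u))\}).
\]
Then $\mrm{sb}(e,m,n)$ is the sentence $\rho(\bar m,\bar n)$. Define
\[
m\preceq n\;:\Leftrightarrow\;\rho(\bar m,\bar n)\text{ is verified},
\qquad
n\prec m\;:\Leftrightarrow\;\rho(\bar m,\bar n)\text{ is falsified}.
\]
This gives (\ref{c0}).

Fix $n$. For a numerical instance $B$ of a subformula of $A$, let $B'$ result from $B$ by replacing each atom $t\in X$ with $\neg\T(\mrm{sb}(\bar e,\bar n,t))$. We claim that $B'$ is verified if $B$ holds for $X=\{u\mid u\prec n\}$, and falsified if $B$ fails for $X=\{u\mid n\not\preceq u\}$. The proof is by meta-induction on the subformula. Suppose that $B$ is $t\in X$ and $t^\circ=u$. The term $\mrm{sb}(\bar e,\bar n,t)$ denotes $\rho(\bar n,\bar u)$, which is falsified if $u\prec n$ and verified if $n\preceq u$. So the claim follows from items ii) and iii) of Lemma~\ref{lem:sk}. Arithmetical literals are covered by i) and iii), and the inductive steps by iv). For $B=A(\bar m,X)$ we have $B'=\rho(\bar m,\bar n)$, and the claim yields (\ref{c1}) and (\ref{c2}).
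\end{proof}

\begin{dfn}
A class $D$ is a \emph{segment} if $D\subseteq\Phi(D)$, and $u\prec n$ whenever $u\in D$ and $n\notin D$. We write $C_n$ for $\{m\mid m\preceq n\}$.
\end{dfn}

By monotonicity, a union of segments is again a segment.

\begin{lemma}\label{lem:seg}
$S$ proves the following for all segments $D$ and $E$.
\begin{itemize}
\item[i)] $D\subseteq E$ or $E\subseteq D$.
\item[ii)] $\Phi(D)$ is a segment.
\item[iii)] If $n\in\Phi(D)\setminus D$, then $\Phi(D)=C_n$ and $D$ is determinate.
\end{itemize}
\end{lemma}

\begin{proof}
If $n\notin D$, then $D\subseteq\{u\mid u\prec n\}$. So (\ref{c1}) and monotonicity give
\begin{equation}\label{star}
m\in\Phi(D)\wedge n\notin D\to m\preceq n.
\end{equation}

For i): suppose $m\in D\setminus E$ and $n\in E\setminus D$. Then $m\preceq n$ by (\ref{star}), and $n\prec m$ because $E$ is a segment. This contradicts (\ref{c0}).

For ii): monotonicity gives $\Phi(D)\subseteq\Phi(\Phi(D))$. Let $n\in\Phi(D)$ and $m\notin\Phi(D)$. By (\ref{star}) we have $\{u\mid n\not\preceq u\}\subseteq D$. Hence $m\notin\Phi(\{u\mid n\not\preceq u\})$, and $n\prec m$ by (\ref{c2}).

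For iii): if $m\in\Phi(D)$, then $m\preceq n$ by (\ref{star}). If $m\notin\Phi(D)$, then $n\prec m$ by ii), so $m\not\preceq n$. Thus $\Phi(D)=C_n$. Moreover, $u\prec n$ for $u\in D$, and $n\preceq u$ for $u\notin D$ by (\ref{star}). So $\neg\rho(\bar n,v)$ is an index of $D$.
\end{proof}

\begin{dfn}
Let $Q(X)$ be an $\lt$-formula with an additional predicate $X$, which need not occur positively. We call $Q$ \emph{inductive for $\Phi$} if $S$ proves the following schemata:
\begin{description}
\item[(I1)] The union of a chain of classes satisfying $Q$ satisfies $Q$.
\item[(I2)] If $D$ is determinate, $D\subseteq\Phi(D)$ and $Q(D)$, then $Q(\Phi(D))$.
\end{description}
\end{dfn}

\begin{lemma}[Fixed-point lemma]\label{lem:fp}
If $Q$ is inductive for $\Phi$, there is a class $F$, defined without parameters, such that $S$ proves $\Phi(F)=F$ and $Q(F)$.
\end{lemma}

\begin{proof}
The following is a first-order definition:
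\[
F:=\bigcup\{C_n\mid C_n\text{ is a segment and }Q(C_n)\}.
\]
As a union of segments, $F$ is a segment, so $F\subseteq\Phi(F)$. By Lemma~\ref{lem:seg}~i) and (I1), we have $Q(F)$. Suppose that $n\in\Phi(F)\setminus F$. By Lemma~\ref{lem:seg}, $F$ is determinate and $C_n=\Phi(F)$ is a segment. By (I2), $C_n$ satisfies $Q$. But then $n\in C_n\subseteq F$, a contradiction.
\end{proof}

\section{Proof-theoretic analysis of VFM: lower bound}\label{sec:lower}

\begin{thm}\label{thm:lower}
$\VFM^-$ defines the truth predicate of $\KF$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:fp} with $S=\VFM^-$, $\Phi=\J$ and $Q(X):=(0=0)$. The resulting class satisfies $F=\J(F)$, so the axioms of KF hold with $F$ in place of $\T$.
\end{proof}

\section{Proof-theoretic analysis of VFM: upper bound}\label{sec:upper}

We now take $S=\KF$ and establish the converse:

\begin{thm}\label{thm:upper}
$\KF$ defines the truth predicate of $\VFM$.
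\end{thm}

Most axioms of VFM are closure conditions, which hold in any fixed point of a suitable operator. The difficulty lies in securing consistency and the right-to-left direction of VF4 at the same time. We shall build both into the property $Q$. Since (I2) concerns only determinate classes, we can check it with classical models.

\subsection{Classical truth over a determinate class}

\begin{lemma}\label{lem:th}
In $\KF$, to each determinate class $X$ we can assign a class of sentences $\Th(X)$, uniformly in an index of $X$, so that:
\begin{itemize}
\item[i)] $\Th(X)$ obeys Tarski's clauses for equations, connectives and quantifiers, and it contains $\T(t)$ iff $t^\circ\in X$.
\item[ii)] $\Th(X)$ is consistent and closed under derivability in $\pat$.
\item[iii)] For each $\lt$-formula $B(x)$, we have $B(\bar n)\in\Th(X)$ iff $B(n)$ holds with $X$ in place of $\T$. Moreover, the class of such $n$ is determinate.
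\end{itemize}
\end{lemma}

\begin{proof}
Let $\psi$ be an index of $X$, and let $p(x)$ be the term $\corn{\psi(\dot x)}$. Obtain $\vphi^\psi$ from $\vphi$ by replacing each atom $\T(t)$ with $\T(p(t))$. This operation commutes with the logical symbols and with substitution of numerals. Put
\[
\Th(X):=\{\vphi\in\Sent\mid\vphi^\psi\text{ is verified}\}.
\]
For closed $t$, Lemma~\ref{lem:sk}~ii) shows that $\T(p(t))$ is verified if $t^\circ\in X$ and falsified otherwise. By Lemma~\ref{lem:sk} and formal induction on the number of logical symbols, every sentence $\vphi^\psi$ is verified or falsified. Since none is both, the implications of Lemma~\ref{lem:sk} become equivalences for these sentences. This is i). By another induction, i) also shows that $\Th(X)$ does not depend on the index.

Item ii) follows from i) by the usual soundness proof for a compositional truth predicate with full induction (cf.\ \cite[Ch.~8]{halbach}). In particular, the induction axiom for $\vphi$ is in $\Th(X)$ by induction on $n$ in the formula $\vphi(\bar n)\in\Th(X)$, with numerals substituted for any parameters.

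The equivalence in iii) follows from i) by meta-induction on $B$, and $B^\psi$ is the required index.
\end{proof}

\begin{dfn}
A \emph{completion} of a class $D$ is a class of sentences $X\supseteq D$ that contains exactly one of $\vphi$ and $\neg\vphi$ for each sentence $\vphi$.
\end{dfn}

\begin{lemma}\label{lem:two}
In $\KF$, let $D$ be a determinate consistent class of sentences such that $\vphi\in D$ iff $\neg\neg\vphi\in D$. Then $D$ has determinate completions $X_0,X_1$ with $X_0\cap X_1=D$.
\end{lemma}

\begin{proof}
Let $\nu(\vphi)$ be the number of outermost negation signs of $\vphi$, and put
\[
X_i:=D\cup\{\vphi\in\Sent\mid\neg\vphi\notin D\text{ and }\nu(\vphi)\equiv i\!\!\pmod 2\}.
\]
These classes are determinate by Lemma~\ref{lem:th}~iii), and their intersection is $D$. If $\vphi\in D$, then $\neg\vphi\notin D$ and $\neg\neg\vphi\in D$, so $X_i$ contains $\vphi$ but not $\neg\vphi$. If $\neg\vphi\in D$, then $X_i$ contains $\neg\vphi$ but not $\vphi$. Otherwise none of $\vphi,\neg\vphi,\neg\neg\vphi$ is in $D$, and parity puts exactly one of $\vphi,\neg\vphi$ into $X_i$.
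\end{proof}

\subsection{Defining the truth predicate of VFM}

\begin{dfn}
$\Psi(D)$ is the class of sentences derivable in $\pat$ from premises of the following kinds:
\begin{itemize}
\item[(a)] true sentences $s=t$ and $s\neq t$;
\item[(b)] $\T(\bar n)\to\Sent(\bar n)$ for any $n$, and $\neg\T(\bar n)\leftrightarrow\T(\subdot\neg\bar n)$ for $n\in\Sent$;
\item[(c)] $\T(\bar n)$ for $n\in D$;
\item[(d)] sentences in $D$, and sentences $\forall v\vphi$ with $\vphi(\bar n)\in D$ for all $n$.
\end{itemize}
\end{dfn}

Derivations here are finite, and $D$ occurs only positively in the description of the premises. Hence $\Psi$ is a positive operator.

\begin{dfn}
A class $D$ is \emph{good} if:
\begin{description}
\item[(G1)] $D$ is a consistent class of sentences, and $\vphi\in D$ iff $\neg\neg\vphi\in D$;
\item[(G2)] whenever the sentence $\T(\bar n)$ is in $D$, so is $n$;
\item[(G3)] $D\subseteq\Th(X)$ for every determinate completion $X$ of $D$.
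\end{description}
\end{dfn}

The quantifier in (G3) ranges over indices, so goodness is expressed by an $\lt$-formula with a predicate for $D$.

\begin{lemma}\label{lem:good}
In $\KF$, goodness is inductive for $\Psi$.
\end{lemma}

\begin{proof}
For (I1): conditions (G1) and (G2) clearly pass to unions of chains. So does (G3), since a completion of the union is a completion of each member.

For (I2): let $D$ be determinate and good, with $D\subseteq\Psi(D)$. Let $X$ be any determinate completion of $D$. By Lemma~\ref{lem:th}, all premises in the definition of $\Psi(D)$ are in $\Th(X)$. For (a) this is immediate. For (b) it holds because $X$ is a completion, for (c) because $D\subseteq X$, and for (d) by (G3) and the clause for $\forall$. Closure under derivability now gives
\begin{equation}\label{sound}
\Psi(D)\subseteq\Th(X).
\end{equation}

Every completion of $\Psi(D)$ is a completion of $D$, so (\ref{sound}) yields (G3) for $\Psi(D)$. Next, take $X_0$ and $X_1$ from Lemma~\ref{lem:two}. The class $\Psi(D)$ is consistent, being contained in $\Th(X_0)$, and it is closed under derivability. So it satisfies (G1). Finally, let the sentence $\T(\bar n)$ be in $\Psi(D)$. By (\ref{sound}) it is in both $\Th(X_0)$ and $\Th(X_1)$. Hence $n\in X_0\cap X_1=D\subseteq\Psi(D)$, which is (G2).
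\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:fp} and~\ref{lem:good}, KF defines a good class $F$ with $F=\Psi(F)$. We check the axioms of VFM with $F$ in place of $\T$.

As $F$ is closed under derivability in $\pat$, VF2 and VF6 hold. The premises (b) give VF7 and VF8, and the premises (d) give VF3. The two directions of VF4 are (c) and (G2). Of two sentences $s=t$ and $s\neq t$, the true one is in $F$ by (a), and the other is not by (G1). This is VF1. For VF5, let $n$ be a sentence and $m=\subdot\neg n$. By (a) and (b), $F$ contains $\neg\T(\bar n)\leftrightarrow\T(\bar m)$. So $F$ contains $\neg\T(\bar n)$ iff it contains $\T(\bar m)$, and by VF4 this holds iff $m\in F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
$\VFM^-$ is a subtheory of VFM, and definitions of truth predicates compose. So the claim follows from Theorems~\ref{thm:lower} and~\ref{thm:upper}.
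\end{proof}

\section{The schematic extension of VFM}

The schematic extension receives a separate ordinal analysis in \cite[\S7]{dh}. With explicit definitions at hand, it is enough to relativize them.

Add a predicate $P$ to the language, and extend the coded syntax and the induction schema accordingly. For $S=\KF$ or $S=\VFM$, the theory $S^*$ has the additional axioms\footnote{The definition of $\VFM^*$ in \cite{dh} displays only the first axiom, while the corresponding infinitary calculus has rules for both $P$ and $\neg P$. We include both axioms, and our lower bound uses both.}
\[
\forall t\,(\T\corn{P(t)}\leftrightarrow P(t^\circ)),\qquad
\forall t\,(\T\corn{\neg P(t)}\leftrightarrow\neg P(t^\circ)).
\]
It is also closed under the substitution rule: from $A(P)$ infer $A(B/P)$, where $A$ does not contain $\T$ and $B$ is arbitrary. Feferman \cite{feferman} showed that $|\KF^*|=\Gamma_0$.

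\begin{corollary}
$\VFM^*$ and $\KF^*$ define each other's truth predicates. Hence $|\VFM^*|=\Gamma_0$.
\end{corollary}

\begin{proof}
Treat the atoms $P(t)$ like equations throughout. That is, allow $P$-literals in positive operators, add a row for $P(t)$ to the table for $\J$, and count the true $P$-literals among the premises (a). The new axioms give the analogue of Lemma~\ref{lem:sk}~i), and the remaining proofs are unchanged. The new axioms hold of a fixed point of $\J$ by the new row, and of a good fixed point of $\Psi$ by the argument for VF1. Finally, both translations fix $A(P)$ and send $A(B/P)$ to $A(B'/P)$, where $B'$ is the translation of $B$. So they preserve applications of the substitution rule.
\end{proof}

\section{Concluding remarks}

The table below compares what the two proofs need in order to pass between VFM and KF.

\begin{center}
\begin{tabular}{|p{2.2cm}|p{6cm}|p{4.6cm}|}
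\hline
 & Dopico and Hayashi \cite{dh} & This paper\\ \hline
Lower bound & Ramified truth, transfinite induction below $\varepsilon_0$, and the analysis of KF & Lemma~\ref{lem:fp} for $\J$\\ \hline
Upper bound & Two infinitary calculi, their formalization in $\mrm{ID}^*_1$, and the analyses of $\mrm{ID}^*_1$ and KF & Lemma~\ref{lem:fp} for $\Psi$, with two classical models at each step\\ \hline
\end{tabular}
\end{center}

The proof also indicates where VFM and VF part ways. Condition (G3) makes the members of $F$ true when $\T$ is read as a determinate completion. The axiom $\T\corn{\vphi}\to\vphi$ of VF would require them to be true when $\T$ is read as $F$ itself. Lemma~\ref{lem:fp} does not provide this, since $Q$ has to be fixed before $F$ is defined.

We have not revisited the separate results of \cite{dh} on $\mrm{VF}^-$ and on VFW, the theory that trades internal completeness for the rule from $\T\corn{\vphi}$ to $\vphi$. Theorem~\ref{thm:lower} does apply to VFW, as its proof makes no use of VF7. For the other direction we ask:

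\begin{op}
Is there a natural extension of $\KF$ such that it and $\mrm{VFW}$ define each other's truth predicates?
\end{op}

\end{document}
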